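\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Slow recurrence on metric spaces]{Slow recurrence on metric spaces: a converse to Boshernitzan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Boshernitzan's quantitative recurrence theorem is sharp, up to a constant factor, for every non-atomic probability measure $\mu$ on every complete separable metric space. Every aperiodic ergodic automorphism has a $\mu$-preserving model in which almost every point $x$ needs time at least $c/\mu(B(x,Kr))$ to return to $B(x,r)$, for all small $r$. The constants $c$ and $K$ are absolute. It follows that recurrence determines Hausdorff measure up to a factor which depends only on the exponent.
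\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how slowly the orbits of a measure preserving map on a metric space can return to their starting points. In 1993 Boshernitzan~\cite{Bo} (see also Moshchevitin~\cite{Mo}) proved that $\liminf_n n\,d(x,T^nx)^\alpha$ is finite almost everywhere if the space has $\sigma$-finite $\alpha$-dimensional Hausdorff measure. Shkredov showed that the integral of this lower limit is at most the Hausdorff measure of the space (see~\cite{Sh}). For measures on Euclidean space, Barreira and Saussol~\cite{BS} bounded the recurrence rates by the pointwise dimensions. These results hold for all measure preserving maps.

The converse problem is to decide, for a given space and measure, whether some map recurs as slowly as these bounds permit. For Lebesgue measure on a torus the badly approximable translations do so, and on the interval Boshernitzan and Delecroix~\cite{BD} proved that the golden rotation gives the best constant $1/\sqrt5$. Examples on specially constructed spaces appear in~\cite{Bo,Sh}. Pawelec~\cite{Pa} turned slow recurrence into a method for bounding Hausdorff measure from below, which requires one to find a suitable map on the set in question. Chaotic maps are of little help here. Rapid mixing typically gives the right exponent~\cite{Sa}, but already for the doubling map the lower limit is zero~\cite{KKP}. To our knowledge the converse has been known only for particular spaces.

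Here we solve the problem for all complete separable metric spaces. We need no doubling condition or other regularity, and the isomorphism class of the map can be prescribed. Thus no isomorphism invariant of an aperiodic ergodic system, not even the Bernoulli property, can improve the order of Boshernitzan's bound. The maps we construct are measurable and in general not continuous, and our constants are far from optimal.

The difficulty is that a randomly arranged orbit returns too early with a small but fixed probability at each scale, while the number of scales is infinite. We control all scales together by means of the Koml\'os vector balancing theorem, recently proved by Guo, Fang and Lu~\cite{GFL}. This is done in Section~\ref{s.order}. The maps are constructed in Section~\ref{s.return}, and Section~\ref{s.hausdorff} contains the applications to Hausdorff measure.

\section{Main results}

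Let $(X,d)$ be a complete separable metric space and $\mu$ a non-atomic Borel probability measure on $X$. We write $B(x,r)$ for the closed ball and put $m(x,r)=\mu(B(x,r))$. For a $\mu$-preserving map $T$ let
$$
\tau_r(x)=\min\{n\ge1: T^nx\in B(x,r)\}.
$$
If $T$ is ergodic, then by Kac's theorem the mean return time to a ball is the reciprocal of its measure. Our first result gives a pointwise lower bound of this form at all small radii. Throughout, $S$ denotes an invertible ergodic measure preserving transformation of a non-atomic standard probability space $(Y,\nu)$, and $K=3003$.

\begin{thm}\label{t.model}
There is an absolute constant $c>0$ with the following property. For every $(X,d,\mu)$ and every $S$ there is an invertible $\mu$-preserving map $T$, isomorphic to $S$, such that for $\mu$-almost every $x$
$$
\tau_r(x)\ge\frac{c}{\mu(B(x,Kr))}\qquad\text{for all sufficiently small } r>0 .
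$$
\end{thm}

For $X=\R^D$ it follows that the inequalities of~\cite{BS} are equalities for this map: the lower and upper limits of $\log\tau_r(x)/|\log r|$ are the lower and upper pointwise dimensions of $\mu$ almost everywhere.

For $\alpha>0$ define the recurrence constant and the upper density by
$$
\cC_\alpha(T,x)=\liminf_{n\to\infty}n\,d(x,T^nx)^\alpha,\qquad
\Theta_\alpha(x)=\limsup_{r\to0}\frac{m(x,r)}{r^\alpha}.
$$
We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{thm}\label{t.density}
For every $\alpha>0$ the map $T$ of Theorem~\ref{t.model} satisfies
$$
\frac{cK^{-\alpha}}{\Theta_\alpha(x)}\le\cC_\alpha(T,x)\le\frac{10^\alpha}{\Theta_\alpha(x)}
$$
almost everywhere. The upper bound holds for every $\mu$-preserving map.
\end{thm}

The upper bound is a form of Boshernitzan's theorem; the new part is the lower bound. For instance, there is a Lebesgue measure preserving map of $[0,1]$ which is isomorphic to a Bernoulli shift and satisfies $\liminf_n n|T^nx-x|>0$ almost everywhere.

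Let $\cH^\alpha$ be the Hausdorff measure defined by the sums $\sum_i(\diam U_i)^\alpha$. For a Borel set $E\subset X$ with $\cH^\alpha(E)>0$, let $\beta_\alpha(E)$ be the supremum of all $\beta$ for which there are a non-atomic probability measure $\mu$ on $E$ and a $\mu$-preserving map $T$ with $\cC_\alpha(T,x)\ge\beta$ almost everywhere.

\begin{thm}\label{t.hausdorff}
Let $\alpha>0$.\\
(i) There is a $\mu$-preserving map $T$ with $\cC_\alpha(T,x)>0$ almost everywhere if and only if $\mu$ is absolutely continuous with respect to $\cH^\alpha$. In that case $T$ can be chosen isomorphic to any given $S$.\\
(ii) For every Borel set $E$ with $0<\cH^\alpha(E)\le\infty$,
$$
c\,(2K)^{-\alpha}\,\cH^\alpha(E)\le\beta_\alpha(E)\le\cH^\alpha(E).
$$
\end{thm}

All three theorems will be derived from the following technical result, in which $S$ is replaced by an induced transformation.

\begin{thm}\label{t.induced}
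There is an absolute constant $c_0>0$ with the following property. For every $(X,d,\mu)$ and every $S$ there are a set $Y_\infty\subset Y$ with $\nu(Y_\infty)=\frac12$ and an invertible $\mu$-preserving map $T$, isomorphic to the first return map of $S$ to $Y_\infty$, such that for almost every $x$ one has $\tau_r(x)\,m(x,Kr)\ge c_0$ for all sufficiently small $r$.
\end{thm}

\section{Separating orders for finite graphs}\label{s.order}

The purpose of this section is to order the vertices of several graphs at once, so that the edges of the sparser graphs are the longer ones. We need two lemmata. The first is the Koml\'os theorem~\cite{GFL}. For completeness we include the short proof due to Karingula and Lovett~\cite{KL}.

\begin{lemma}\label{l.komlos}
If $v_1,\dots,v_n\in\R^D$ have Euclidean norm at most $1$, then there are signs $\epsilon_i$ with $\|\sum_i\epsilon_iv_i\|_\infty\le36$.
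\end{lemma}

\begin{proof}
Let $P$ be a probability density with bounded support on $\R^D\times\{0,1\}^k$, for some $k\ge0$, and suppose that
\begin{equation}\label{e.shift}
\|P(\cdot+6v_i)-P\|_1\le\tfrac23\qquad(1\le i\le n),
\end{equation}
where the vectors act on the first factor. Let $\bar P$ be the barycentre of $P$. We claim that for some signs the point $\bar P+\sum_i\epsilon_iv_i$ lies in the convex hull of $\{P>0\}$. We use induction on $n$, for all $k$ together. The case $n=0$ is clear.

Put $v=v_n$ and define a probability density with one more binary coordinate by
\begin{align*}
Q(x,0)&=\tfrac12\max\{P(x+3v),P(x-3v)\},\\
Q(x,1)&=\tfrac12\min\{P(x+3v),P(x-3v)\}.
\end{align*}
Sorting pairs of numbers does not increase their $\ell^1$-distance, so $Q$ satisfies~\eqref{e.shift}. Its barycentre is $(\bar P,\beta)$, where $\beta\ge\frac13$ by~\eqref{e.shift} for $i=n$. By induction there are signs for which $z=\bar P+\sum_{i<n}\epsilon_iv_i$ satisfies $(z,\beta)=\sum_l\lambda_l(x_l,b_l)$, a convex combination of points with $Q(x_l,b_l)>0$.

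If $b_l=0$, fix $e_l\in\{\pm1\}$ with $P(x_l+3e_lv)>0$. If $b_l=1$, then $x_l+3e_lv$ is in the convex hull of $\{P>0\}$ for every $e_l\in[-1,1]$. The possible values of $\sum_l\lambda_le_l$ form a closed subinterval of $[-1,1]$ of length $2\beta\ge\frac23$. This interval contains $\frac13$ or $-\frac13$. Hence $z+v$ or $z-v$ is in the convex hull, which proves the claim.

Now let $F(x)=\prod_{j=1}^Db(x_j)$, where $b(t)$ is the multiple of $(1-|t|/36)_+$ with $\|b\|_2=1$. Since $\int bb'=0$ and $\|b'\|_2=\sqrt3/36$, we have $\|F(\cdot+u)-F\|_2\le\sqrt3\,|u|/36$. By the Cauchy--Schwarz inequality the density $P=F^2$ satisfies~\eqref{e.shift}. It has barycentre $0$ and support $[-36,36]^D$, and the lemma follows.
\end{proof}

Let us fix the constants
$$
A=10^7,\qquad L=192A,\qquad\Lambda=2^L,
$$
and write $\|\cdot\|$ for the distance to $0$ in a cyclic group. Reducing the degrees of one graph by repeated halving is a device from Alon's work on the strong chromatic number~\cite{Al}. Lemma~\ref{l.komlos} allows us to treat any number of graphs with no loss in the constant.

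\begin{lemma}\label{l.order}
Let $J\ge1$ and $q=\Lambda^{J+1}$. Let $V$ be a finite set which is partitioned into classes of $q$ elements each. For $1\le j\le J$ let $G_j$ be a graph on $V$ with degrees at most $q\Lambda^{-j-1}$. Then there is a map $f:V\to\Z/q\Z$, bijective on every class, such that
$$
\|f(u)-f(v)\|>\Lambda^j\qquad\text{for every $j$ and every edge $uv$ of $G_j$.}
$$
\end{lemma}

\begin{proof}
Write $q=2^h$. We construct maps $f_t:V\to\Z/2^t\Z$ for $0\le t\le h$. At each step we choose signs $\chi(v)$ and put $f_{t+1}=2f_t+(1+\chi)/2$. A \emph{bin} is the intersection of a class with a fibre of $f_t$. Each bin will be halved exactly, so that at time $t$ it has $2^{h-t}$ elements and $f=f_h$ is bijective on every class. Call $u$ and $v$ \emph{close} at time $t$ if $\|f_t(u)-f_t(v)\|\le1$. Vertices which are not close never become close again.

Put $t_j=L(J-j)$ and $a_s=A(2^s+2^{2s/3})$. We shall arrange the following.
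\begin{itemize}
\item[(a)] If $t\le t_j$ and $\|w-f_t(v)\|\le1$, then $v$ has at most $a_{t_j-t}$ neighbours in $G_j$ which lie in $f_t^{-1}(w)$.
\item[(b)] At time $t_j+L$ no edge of $G_j$ joins close vertices.
\end{itemize}
Property (a) holds for $t=0$, since the degrees of $G_j$ are at most $2^{t_j}$. Property (b) proves the lemma, since at time $t_j+L$ each fibre corresponds to an arc of $\Lambda^j$ residues modulo $q$.

The steps $t_j\le t<t_j+L$ are used to achieve (b) for $G_j$. These ranges cover $0\le t<LJ$, and in the last $L$ steps we halve the bins arbitrarily.

At time $t_j$ the close edges of $G_j$ form a graph with degrees at most $3a_0=6A$. Cut each bin into groups of eight vertices. At most $48A$ close edges touch any one group. We can therefore divide these edges greedily into $96A$ batches, so that no group is touched by two edges of the same batch. Each batch is a matching, and its endpoints fill at most a quarter of any bin. During the next $L$ steps we shall also maintain:
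\begin{itemize}
\item[(c)] Each batch has at most $\frac142^{h-t}+A$ endpoints in each bin.
\end{itemize}
As $2^{h-t}\ge\Lambda\ge4A$, this is at most half of the bin.

We devote two consecutive steps to each batch. In each of them we impose a condition on every edge $uv$ of the batch which is still close: $\chi(u)=-\chi(v)$ if $f_t(u)=f_t(v)$, and $\chi(u)=\chi(v)$ otherwise. The first condition changes the distance $0$ into $1$, and the second changes $1$ into $2$. After the two steps no edge of the batch is close. Since $L=2\cdot96A$, this gives (b).

To halve the bins, pair each endpoint of the current batch with a vertex of the same bin which is not an endpoint. This is possible by (c). Pair the remaining vertices of each bin arbitrarily, and require opposite signs on every pair. The conditions imposed so far divide $V$ into components $P$, each a path with two or four vertices. On each component exactly two sign patterns $\pm\chi_P$ are allowed.

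It remains to choose among these patterns so as to preserve (a) and (c). We want
\begin{equation}\label{e.balance}
\Big|\sum_{u\in\Gamma}\chi(u)\Big|\le\lambda(\Gamma)
\end{equation}
for the following indexed family of sets $\Gamma$. For each graph $G_i$ with $s=t_i-t\ge1$ we take the sets of neighbours which occur in (a), with $\lambda(\Gamma)=\frac14A2^{2s/3}$. We also take the set of endpoints of each batch in each bin, with $\lambda(\Gamma)=A$. By (a), a vertex $u$ belongs to at most $3a_s\le6A2^s$ sets of the first kind for each $s$. It belongs to at most $6A$ sets of the second kind. Hence the vector $e_u=(1_\Gamma(u)/\lambda(\Gamma))_\Gamma$ satisfies
$$
|e_u|^2\le\frac{96}A\sum_{s\ge1}2^{-s/3}+\frac6A\le\frac{390}A\le\frac1{144^2}.
$$
Lemma~\ref{l.komlos}, applied to the vectors $36\sum_{u\in P}\chi_P(u)e_u$, now gives~\eqref{e.balance}.

Each set $\Gamma$ is thus split into two parts of size at most $\frac12(|\Gamma|+\lambda(\Gamma))$. This preserves (c). It also preserves (a), because $\frac12a_s+\frac18A2^{2s/3}\le a_{s-1}$, and because a fibre close to $v$ at time $t+1$ is half of a fibre close to $v$ at time $t$.
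\end{proof}

\section{Return times to balls}\label{s.return}

This section contains the proofs of Theorems~\ref{t.induced} and~\ref{t.model}. We begin by replacing $X$ with a finite set to which Lemma~\ref{l.order} applies. Put
$$
\eta=\frac1{2\Lambda^2},\qquad\kappa=\frac{\eta^2}{36\Lambda},
$$
and for $0<p<1$ define
$$
\rho^p(x)=\min\{r:m(x,r)\ge p\}.
$$
This function is $1$-Lipschitz, and $\rho^p(x)\to0$ as $p\to0$ for $x\in\supp\mu$. Moreover $\inf_x\rho^p(x)>0$. Otherwise there would be balls of measure at least $p$ with radii tending to zero. Some point would lie in infinitely many of them and would be an atom.

\begin{lemma}\label{l.tiles}
Let $\cQ$ be a finite Borel partition of $X$ and $\varepsilon>0$. Let $M$ be sufficiently large, and let $n_Q\ge0$, $Q\in\cQ$, be integers with sum $M$ and $|n_Q-M\mu(Q)|<1$. Then $X$ can be partitioned into $M$ Borel sets of measure $1/M$, called tiles, with the following properties.\\
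(i) One can assign to each tile $v$ a set $Q(v)\in\cQ$, each $Q$ being used $n_Q$ times, so that $\sum_v\mu(v\setminus Q(v))\le\varepsilon$.\\
(ii) For each $0<\theta<1$ there is a graph $H_\theta$ on the tiles, with degrees at most $36\eta^{-2}M\theta$, such that the tiles of $x$ and $x'$ are equal or adjacent whenever for some $R$
$$
d(x,x')\le R,\qquad m(x,R)\ge\frac\eta{2M},\qquad m(x,1001R)\le\theta .
$$
\end{lemma}

\begin{proof}
Put $p=\eta/(2M)$ and $\rho=\rho^p$. We choose centres $z_1,z_2,\dots$ successively. Among the points $x$ with $d(x,z_l)>2\rho(x)+2\rho(z_l)$ for all $l<i$, let $z_i$ be one at which $\rho$ is at most twice its infimum over these points. The balls $B(z_i,\rho(z_i))$ are disjoint and have measure at least $p$, so the process stops.

Given $x$, let $z$ be the first centre with $d(x,z)\le2\rho(x)+2\rho(z)$. Then $\rho(z)\le2\rho(x)$ and $d(x,z)\le6\rho(x)$. We put $z(x)=z$, unless $x\in B(z',\rho(z'))$ for another centre $z'$, in which case we put $z(x)=z'$. In that case $2\rho(z')<d(z,z')\le6\rho(x)+\rho(z')$. In both cases
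\begin{equation}\label{e.centre}
d(x,z(x))\le6\rho(x),\qquad\rho(z(x))\le6\rho(x).
\end{equation}
The \emph{cell} $X_z=\{x:z(x)=z\}$ contains $B(z,\rho(z))$.

List the cells in an order to be specified below, and order each cell by the distance from its centre. Since $\mu$ is non-atomic, ties can be broken to give a Borel map $u:X\to[0,1]$ which carries $\mu$ to Lebesgue measure and respects this order. It maps the cells into consecutive closed intervals whose lengths are their measures. It also maps each set $X_z\cap B(z,R)$ into a closed interval of length $\mu(X_z\cap B(z,R))$. The tiles are the preimages of $M$ consecutive intervals of length $1/M$. Each tile meets at most $2+1/(Mp)\le3/(Mp)$ cells.

We claim that
\begin{equation}\label{e.count}
B(x,R)\text{ meets at most }3m(x,25R)/p\text{ tiles if }R\ge\rho(x).
\end{equation}
Indeed, let $x'\in B(x,R)$ and $z=z(x')$. Then $\rho(x')\le2R$. By~\eqref{e.centre} the set $\Sigma_z=X_z\cap B(z,12R)$ contains both $x'$ and $B(z,\rho(z))$, and it lies in $B(x,25R)$. It meets at most $M\mu(\Sigma_z)+2\le3\mu(\Sigma_z)/p$ tiles. The sets $\Sigma_z$ are disjoint, so summing over these $z$ gives~\eqref{e.count}.

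Join two distinct tiles in $H_\theta$ if they contain points $x$ and $x'$ such that, for some $R\ge\max\{d(x,x'),\rho(x),\rho(x')\}$, both $m(x,500R)$ and $m(x',500R)$ are at most $\theta$. Under the hypotheses of (ii) this holds with the radius $2R$.

To bound the degrees, fix a tile $v$ and a cell $X_z$. Consider all pairs $(x,R)$ with $x\in v\cap X_z$, $R\ge\rho(x)$ and $m(x,500R)\le\theta$, assuming there are any. They satisfy $d(x,z)\le6R$ and hence $m(z,R)\le\theta<1$, so the radii are bounded. Choose a pair $(x_0,R_0)$ whose radius is at least half of the supremum. All the balls $B(x,R)$ then lie in $B(x_0,20R_0)$, which by~\eqref{e.count} meets at most $3\theta/p$ tiles. Summing over the cells which meet $v$, we find that its degree is at most $9\theta/(Mp^2)=36\eta^{-2}M\theta$. This proves (ii).

For (i), fix $\varepsilon'>0$ and compact sets $F_Q\subset Q\cap\supp\mu$ of total measure at least $1-\varepsilon'$. Let $\gamma>0$ be a lower bound for their mutual distances. Give a cell the type $Q$ if its centre is at distance less than $\gamma/2$ from $F_Q$, and give the remaining cells any type. By~\eqref{e.centre}, a point $x\in F_Q$ with $6\rho(x)<\gamma/2$ lies in a cell of type $Q$. For large $M$, therefore, the type of the cell of $x$ is the element of $\cQ$ containing $x$, outside a set of measure $2\varepsilon'$.

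Enumerate $\cQ$ as $Q_1,Q_2,\dots$ and list the cells by type in this order. Assign the first $n_{Q_1}$ tiles to $Q_1$, the next $n_{Q_2}$ to $Q_2$, and so on. The types and the assignments define two subdivisions of $[0,1]$, whose corresponding endpoints differ by at most $2\varepsilon'+|\cQ|/M$. The sum in (i) is thus at most $2\varepsilon'+|\cQ|(2\varepsilon'+|\cQ|/M)$. This is less than $\varepsilon$ for small $\varepsilon'$ and large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.induced}]
We shall identify both $X$ and $Y_\infty$ with a product
$$
\Omega=\prod_{k\ge0}\big(\Z/q_k\Z\times\{0,1\}\big)
$$
carrying the uniform measure. Let $\cA_k$ be the product of the first $k$ factors and $N_k=|\cA_k|$, so that $N_0=1$ and $N_{k+1}=2q_kN_k$. Put
$$
\varepsilon_k=2^{-k}/N_k,\qquad\gamma_k=\tfrac12+2^{-k-1},\qquad\rho_k=\rho^{\eta/N_k}.
$$
Fix a refining sequence $\cP_k$ of finite partitions which generates the Borel sets of $X$. Fix also a sequence of sets $E_k\subset Y$ in which each member of a countable dense subset of the measure algebra occurs infinitely often.

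At stage $k$ we have a uniformly distributed Borel map $\pi_k:X\to\cA_k$. We also have sets $B_k\subset Y_k\subset Y$ with $\nu(Y_k)=\gamma_k$, and a map $\sigma_k:Y_k\to\cA_k$. The visits of an $S$-orbit to $Y_k$, starting with a visit to $B_k$ and ending before the next one, form a \emph{$k$-block}. We require that $\sigma_k$ maps every $k$-block bijectively onto $\cA_k$. In particular $\gamma_k=N_k\nu(B_k)$. We start with $B_0=Y_0=Y$.

To pass to stage $k+1$ we put $q=q_k=\Lambda^{J+1}$, where $J\ge2$ is large enough for the requirements of Steps 1 and 2. The partition $\cQ$ and the integer $g_0$ in these steps are chosen before $J$.

\medskip\noindent
\emph{Step 1: the map $\pi_{k+1}$.}
Let $0<\delta<\frac15\inf\rho_k$. Call a set \emph{small} if it has positive measure and diameter at most $\delta$. Choose a finite Borel partition $\cQ$ which refines $\cP_k$ and the fibres of $\pi_k$, and whose small elements have total measure at least $1-\varepsilon_k$. Put $M=qN_k$. Round the numbers $M\mu(Q)$ up or down to integers $n_Q$ whose sum over each fibre of $\pi_k$ is $q$. For large $J$ we have $n_Q\le2M\mu(Q)$ for all small $Q$, and Lemma~\ref{l.tiles} applies with $\varepsilon=\varepsilon_k$. The class $a(v)\in\cA_k$ of a tile $v$ is the value of $\pi_k$ on $Q(v)$. Each class has $q$ tiles.

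Join two distinct tiles $v,v'$ in $G_1$ if $Q(v)$ and $Q(v')$ are small and contain points $x$ and $x'$, respectively, with
\begin{equation}\label{e.G1}
d(x,x')\le\tfrac12\min\{\rho_k(x),\rho_k(x')\}.
\end{equation}
If $x_0\in Q(v)$, then all these sets $Q(v')$ lie in the ball about $x_0$ of radius $\frac12\rho_k(x_0)+\frac52\delta<\rho_k(x_0)$. This ball has measure less than $\eta/N_k$. The degrees of $G_1$ are therefore at most $2M\eta/N_k=q\Lambda^{-2}$. For $2\le j\le J$ put
$$
\theta_j=\frac\kappa{N_k\Lambda^j},\qquad G_j=H_{\theta_j}.
$$
By Lemma~\ref{l.tiles} the degrees of $G_j$ are at most $q\Lambda^{-j-1}$. Let $f$ be the map given by Lemma~\ref{l.order}. Cut each tile $v$ into two sets of equal measure, and let $\pi_{k+1}$ take the values $(a(v),f(v),0)$ and $(a(v),f(v),1)$ on them. Then $\pi_{k+1}$ is uniformly distributed, and its first component equals $\pi_k$ outside a set of measure $\varepsilon_k$.

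Let $W_k$ be the set of points $x$ whose tile $v$ is such that $x\notin Q(v)$ or $Q(v)$ is not small. Then $\mu(W_k)\le2\varepsilon_k$.

\medskip\noindent
\emph{Step 2: the map $\sigma_{k+1}$.}
Let $F$ be the first return map of $S$ to $B_k$, which is ergodic and aperiodic. For $b\in B_k$ and $a\in\cA_k$, let $y(b,a)$ be the point with label $a$ in the $k$-block which starts at $b$. The map $b\mapsto y(b,a)$ is a $\nu$-preserving bijection from $B_k$ to $\sigma_k^{-1}(a)$. Put $\ell_a(b)=1_{E_k}(y(b,a))$, and let $p_a$ be its mean with respect to the normalised measure on $B_k$. By the ergodic theorem there is an integer $g_0$ such that, for this measure,
\begin{equation}\label{e.ergodic}
\Big\|\frac1{g_0}\sum_{g=0}^{g_0-1}\ell_a\circ F^g-p_a\Big\|_1\le2^{-k}\qquad\text{for all }a.
\end{equation}
For large $J$ we have $2q/(2q+g_0)>\gamma_{k+1}/\gamma_k$. Rokhlin's lemma then gives a set $B_{k+1}\subset B_k$ of measure $\gamma_{k+1}/N_{k+1}$ whose images $F^iB_{k+1}$, $0\le i<2q+g_0$, are disjoint.

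For $0\le g<g_0$ consider the pairs
\begin{equation}\label{e.pairs}
\big(y(F^ib,a),\;y(F^{q+g+i}b,a)\big),\qquad b\in B_{k+1},\quad0\le i<q,\quad a\in\cA_k.
\end{equation}
Call a pair \emph{mixed} if exactly one of its points is in $E_k$. Fix $b,i,a$ and let $\bar\ell$ be the ergodic average in~\eqref{e.ergodic} at the point $F^{q+i}b$. The proportion of the values $g$ for which the pair is mixed is $\bar\ell$ or $1-\bar\ell$, and so is at least $\min\{p_a,1-p_a\}-|\bar\ell-p_a|$. The points $F^{q+i}b$ fill at least a quarter of $B_k$. By~\eqref{e.ergodic} we can therefore fix $g$ so that the proportion $\omega_k$ of mixed pairs satisfies
\begin{equation}\label{e.mixed}
\omega_k\ge e_k-4\cdot2^{-k},\qquad\text{where}\quad e_k=\frac1{N_k}\sum_a\min\{p_a,1-p_a\}.
\end{equation}

Let $Y_{k+1}$ be the set of all points in the pairs~\eqref{e.pairs}. We define $\sigma_{k+1}$ by giving the two points of a pair the labels $(a,i,0)$ and $(a,i,1)$. In a mixed pair the point of $E_k$ receives the last digit $1$, and in any other pair the second point does. The $(k+1)$-block which starts at $b$ consists of two runs of $q$ complete $k$-blocks, and in each run the index $i$ goes from $0$ to $q-1$. Thus the requirements of stage $k+1$ hold.

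\medskip\noindent
\emph{Step 3: the isomorphisms.}
Since $\sum\varepsilon_l<\infty$, the projection of $\pi_l(x)$ to $\cA_k$ is eventually constant as $l\to\infty$, for almost every $x$. Call its limit $\hat\pi_k(x)$. The set $D_k=\{\hat\pi_k\ne\pi_k\}$ has measure at most $\sum_{l\ge k}\varepsilon_l\le2\varepsilon_k$. The maps $\hat\pi_k$ are consistent and uniformly distributed, so they define a measure preserving map $\pi:X\to\Omega$. By Lemma~\ref{l.tiles}(i), any union of elements of $\cP_k$ differs from a union of fibres of $\hat\pi_{k+1}$ by a set of measure at most $\varepsilon_k+2\varepsilon_{k+1}$. Hence $\pi$ generates the measure algebra of $X$ and is an isomorphism.

The set $Y_\infty=\bigcap_kY_k$ has measure $\frac12$, and for every $k$ it is a union of complete $k$-blocks. Hence each $\sigma_k$ is uniformly distributed on $Y_\infty$. These maps define a map $\sigma:Y_\infty\to\Omega$ which preserves the normalised measure. Let $h_k$ be the function on $Y_{k+1}$ which is $1$ or $-1$ according to whether the last digit of $\sigma_{k+1}$ is $1$ or $0$. The functions $h_k$ are orthonormal on $Y_\infty$. By construction,
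$$
\omega_k=\frac1{\gamma_{k+1}}\int_{Y_{k+1}}h_k\,(2\cdot1_{E_k}-1)\,d\nu .
$$
Fix a set $E$ from our dense family and let $k\to\infty$ along the indices with $E_k=E$. Bessel's inequality and $\nu(Y_{k+1}\setminus Y_\infty)\to0$ give $\omega_k\to0$. Hence $e_k\to0$ by~\eqref{e.mixed}. But $E\cap Y_k$ differs from a union of fibres of $\sigma_k$ by a set of measure $\gamma_ke_k$. Thus $\sigma$ is an isomorphism as well.

Let $T$ be the conjugate under $\pi^{-1}\sigma$ of the first return map of $S$ to $Y_\infty$.

\medskip\noindent
\emph{Step 4: the return times.}
Fix $k$, and let the tiles and graphs be those of Step 1. An orbit of $T$ is a concatenation of $k$-blocks of length $N_k$, whose indices $i$ run periodically through $\Z/q\Z$. A point outside $D_{k+1}$ with tile $v$ lies in a block of index $f(v)$ and has the label $a(v)$ there. If two such points of an orbit have tiles adjacent in $G_j$, then at least $\Lambda^j$ complete blocks lie between them. If they are distinct and have the same tile, then they lie in different blocks with the same index, and at least $q-1\ge\Lambda^J$ complete blocks lie between them. Thus, for $n\ge1$ and $x,T^nx\notin D_{k+1}$,
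\begin{equation}\label{e.sep}
n>\Lambda^jN_k\quad\text{if the tiles of $x$ and $T^nx$ are equal or adjacent in $G_j$.}
\end{equation}

We have $\sum_k(N_k+1)\mu(D_k\cup W_k)<\infty$. By the Borel--Cantelli lemma, almost every $x$ satisfies
\begin{equation}\label{e.good}
T^nx\notin D_k\cup W_k\qquad\text{for all large $k$ and all }0\le n\le N_k .
\end{equation}
Fix such a point $x$ which is not periodic and lies in $\supp\mu$. Let $n\ge1$, $x'=T^nx$, $r=d(x,x')$ and $\theta=m(x,Kr)$. It suffices to show that $n\theta\ge c_0:=\kappa/\Lambda^2$ if $r$ is smaller than a positive number depending only on $x$.

For such $r$ there is a $k$ with $\rho_{k+1}(x)\le3r<\rho_k(x)$, and it is so large that~\eqref{e.good} applies to $k$ and $k+1$. In particular
$$
\theta\ge m(x,3r)\ge\frac\eta{N_{k+1}}=\frac\eta{2M}.
$$
If $n>N_{k+1}$, then $n\theta>\eta$ and we are done. We may therefore assume $n\le N_{k+1}$, so that $x,x'\notin D_{k+1}$ and~\eqref{e.sep} applies.

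We first show that $n>N_k$. Otherwise $x,x'\notin W_k$. Since $\rho_k(x')\ge\rho_k(x)-r>2r$, the two points satisfy~\eqref{e.G1}. Their tiles are then equal or adjacent in $G_1$, contrary to~\eqref{e.sep}. Hence, if $\theta>\theta_2$, we obtain $n\theta>\kappa/\Lambda^2$.

If $\theta\le\theta_2$, let $j\le J$ be the largest index with $\theta\le\theta_j$. By Lemma~\ref{l.tiles}(ii) with $R=3r$, the tiles of $x$ and $x'$ are equal or adjacent in $G_j$. Hence $n>\Lambda^jN_k$. If $j<J$, then $\theta>\theta_{j+1}$ and $n\theta>\kappa/\Lambda$. If $j=J$, then $n>N_{k+1}/(2\Lambda)$ and $n\theta>\eta/(2\Lambda)$. In every case $n\theta\ge c_0$.
\end{proof}

To pass from an induced map to $S$ itself we divide $X$ into open pieces.

\begin{lemma}\label{l.open}
There are disjoint open sets $U_1,U_2,\dots\subset X$ with $\mu(U_j)=2^{-j}$.
\end{lemma}

\begin{proof}
It is enough to find, in an open set $U$ and for $0<t<\mu(U)$, disjoint open subsets $U'$ and $U''$ of measures $t$ and $\mu(U)-t$. Cover $U$ by countably many open balls contained in $U$, of small measure and with null boundaries. Remove from each ball the closures of the earlier ones. Up to a null set this partitions $U$ into open pieces of small measure. Put the pieces successively into $U'$ as long as its measure stays at most $t$, set the next piece aside, and put the others into $U''$. Now repeat the procedure inside the piece set aside, with smaller and smaller pieces. The measure set aside tends to zero, and the limiting sets are as required.
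\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.model}]
Let $U_j$ be as in Lemma~\ref{l.open} and $\mu_j=2^j\mu|_{U_j}$. We define disjoint sets $Y^{(j)}\subset Y$ of measure $2^{-j}$ inductively. Apply Theorem~\ref{t.induced} to $(X,d,\mu_j)$ and to the first return map of $S$ to $Y\setminus\bigcup_{i<j}Y^{(i)}$. This gives $Y^{(j)}$ and an isomorphism $\phi_j:Y^{(j)}\to U_j$. It carries the first return map of $S$ to $Y^{(j)}$ to a map $T_j$ which satisfies the estimate of that theorem. Together the $\phi_j$ form an isomorphism $\phi:(Y,\nu)\to(X,\mu)$. Put $T=\phi S\phi^{-1}$. Its first return map to $U_j$ is $T_j$.

Let $x\in U_j$ be a typical point and let $r$ be so small that $B(x,Kr)\subset U_j$. If $n$ is the return time of $x$ to $B(x,r)$ under $T_j$, then $\tau_r(x)$ is the time of the $n$th return of $x$ to $U_j$ under $T$. As $r\to0$ we have $n\to\infty$, so the ergodic theorem gives $\tau_r(x)/n\to2^j$. Hence for small $r$
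$$
\tau_r(x)\,\mu(B(x,Kr))\ge\tfrac12\,n\,\mu_j(B(x,Kr))\ge\tfrac12c_0 .
$$
The theorem follows with $c=c_0/2$.
\end{proof}

\section{Densities and Hausdorff measure}\label{s.hausdorff}

We now derive Theorems~\ref{t.density} and~\ref{t.hausdorff}. Their upper bounds rest on the following known inequality~\cite{Bo,Sh}, whose proof we recall.

\begin{lemma}\label{l.upper}
If $T$ preserves $\mu$ and $\cC_\alpha(T,x)>\beta>0$ on a Borel set $E$, then $\beta\mu(E)\le\cH^\alpha(E)$.
\end{lemma}

\begin{proof}
Let $E_\delta$ be the set of $x\in E$ such that $n\,d(x,T^nx)^\alpha>\beta$ for all $n\ge1$ with $d(x,T^nx)\le\delta$. No point of $E$ is periodic, so these sets increase to $E$ as $\delta\to0$. Let $U$ be a closed set with $0<\diam U\le\delta$. The sets $T^{-i}(U\cap E_\delta)$ with $0\le i\le\beta/(\diam U)^\alpha$ are disjoint. Hence $\beta\mu(U\cap E_\delta)\le(\diam U)^\alpha$, and this also holds if $U$ is a single point. Now sum over a cover of $E$ and let $\delta\to0$.
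\end{proof}

We also use the density estimate
\begin{equation}\label{e.vitali}
\cH^\alpha(E)\le10^\alpha\mu(E)/t\qquad\text{if $\Theta_\alpha>t>0$ on the Borel set $E$.}
\end{equation}
It follows from the $5r$-covering lemma, applied to the small balls with $m(x,r)>tr^\alpha$ inside an open neighbourhood of $E$, and from the outer regularity of $\mu$.

\begin{proof}[Proof of Theorem~\ref{t.density}]
Let $T$ preserve $\mu$, and let $\beta,t>0$ be rational with $\beta t>10^\alpha$. By Lemma~\ref{l.upper} and~\eqref{e.vitali}, the set where $\cC_\alpha>\beta$ and $\Theta_\alpha>t$ has measure zero. This is the upper bound.

Now let $T$ and $x$ be as in Theorem~\ref{t.model}, with $x$ not periodic, and put $r_n=d(x,T^nx)$. Let $\delta>0$ be small. Along the indices with $r_n>\delta$ we have $nr_n^\alpha\to\infty$. For the other indices $n\ge\tau_{r_n}(x)\ge c/m(x,Kr_n)$, and so
$$
nr_n^\alpha\ge cK^{-\alpha}\inf_{0<r\le K\delta}\frac{r^\alpha}{m(x,r)} .
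$$
Letting $\delta\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hausdorff}]
(i) If $\cC_\alpha(T,x)>0$ almost everywhere, then by Lemma~\ref{l.upper} every $\cH^\alpha$-null Borel set is $\mu$-null. Conversely, \eqref{e.vitali} shows that $\{\Theta_\alpha=\infty\}$ is $\cH^\alpha$-null. If $\mu$ is absolutely continuous with respect to $\cH^\alpha$, then $\Theta_\alpha$ is finite $\mu$-almost everywhere and Theorem~\ref{t.density} applies.

(ii) The upper bound follows from Lemma~\ref{l.upper}. For the lower bound suppose first that $\cH^\alpha(E)<\infty$, and let $\mu$ be the normalised restriction of $\cH^\alpha$ to $E$. The upper density theorem~\cite[2.10.19]{Fe} states that
$$
\limsup_{r\to0}\,(2r)^{-\alpha}\,\cH^\alpha(E\cap B(x,r))\le1
$$
for $\cH^\alpha$-almost every $x\in E$. Hence $\Theta_\alpha\le2^\alpha/\cH^\alpha(E)$ almost everywhere, and Theorem~\ref{t.density} gives the bound. If $\cH^\alpha(E)=\infty$, then by Howroyd's theorem~\cite{Ho} the set $E$ has compact subsets of arbitrarily large finite $\cH^\alpha$-measure. The first case, applied to these subsets, gives $\beta_\alpha(E)=\infty$.
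\end{proof}

\end{document}
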